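\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sch}{sc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{Periodic solutions of state-dependent delay equations\\ on whole parameter ranges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van den Berg, Breden, Cadiot, Church and Lessard recently proved, with computer assistance, that three state-dependent delay equations have a periodic solution, each at one parameter value. We prove existence on whole parameter ranges, without a computer. The forced equation has a periodic solution for every forcing and all parameters, apart from one line on which this statement is false. The equation with two delays has a nonconstant periodic solution whenever its equilibrium is linearly unstable, throughout the two-parameter family studied numerically by Calleja, Humphries and Krauskopf. The same implication holds for the threshold model with constant production and decreasing velocity, under one explicit inequality. The main step is to control the solutions of certain special periods, at which the equations simplify.
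\end{abstract}

\begin{center}
{\small\textbf{Keywords:} state-dependent delay, periodic orbits, $S^1$-equivariant degree, period bounds, threshold delay}
\end{center}

\section{Introduction}

In a state-dependent delay differential equation (SDDE), the time at which the past is sampled depends on the solution. This dependence alone can create complicated oscillations, and it makes their existence hard to establish; see the survey \cite{HKWW}. Global existence theorems are available for negative feedback with one delay \cite{MPN}, or with several delays that coincide at the equilibrium \cite{MPNP}. For general SDDEs there are local \cite{Sieber} and global \cite{HW,BHK} Hopf bifurcation theorems. The global theorems allow the period to become unbounded along a branch, so they yield a solution at a prescribed parameter only when combined with period estimates, as in \cite{HWZ}.

Van den Berg, Breden, Cadiot, Church and Lessard \cite{BBCCL} introduced a computer-assisted method and used it to validate one periodic orbit in each of three SDDEs. We extend their three existence statements from single points to whole parameter ranges.

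The first equation is
\begin{equation}\label{eq:forced}
u'(t)=-u(t)-\eps_1u(t-1-\eps_2u(t))+\phi(t).
\end{equation}
It is treated in \cite{BBCCL} for $(\eps_1,\eps_2)=(0.5,2)$ and $\phi=\cos+\sin$. For $|\eps_1|<1$, existence also follows from Schauder's theorem. Theorem~\ref{th:forced} shows that \eqref{eq:forced} has a $2\pi$-periodic solution for every continuous $2\pi$-periodic $\phi$ \emph{if and only if} $\eps_1\neq-1$.

The second equation, our main subject, was introduced in \cite{HDMU}:
\begin{equation}\label{eq:two}
u'(t)=-\gamma u(t)-\kappa_1u(t-a_1-u(t))-\kappa_2u(t-a_2-u(t)).
\end{equation}
Calleja, Humphries and Krauskopf \cite{CHK} studied it numerically for
\begin{equation}\label{eq:CHK}
\gamma=4.75,\qquad a_1=1.3,\qquad a_2=6,
\end{equation}
with $\kappa_1\geq0$ and $0\le\kappa_2<\gamma$ as parameters. The orbit of \cite{BBCCL} has $(\kappa_1,\kappa_2)=(3.4,3)$. Theorem~\ref{th:two} gives a nonconstant periodic solution at \emph{every} point of this two-parameter family at which zero is linearly unstable, that is, has a characteristic root with positive real part. For $\kappa_2=3$ this includes all $\kappa_1\geq3.27$. The theorem also covers other values of $\gamma,a_1,a_2$, when the delays are well separated or $\kappa_1$ is large.

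The third equation is the gene regulatory model of \cite{GHMWW},
\begin{equation}\label{eq:thr}
w'(t)=be^{-\mu\tau(t)}\frac{v(w(t))}{v(w(t-\tau(t)))}-\gamma w(t),\qquad \int_{t-\tau(t)}^tv(w(r))\,dr=a.
\end{equation}
Here the production is constant and $v$ is a decreasing Hill function, as for the orbit validated in \cite{BBCCL}. Theorem~\ref{th:thr} shows that linear instability again forces a periodic solution, provided $\mu a/\inf v\le5.7$. This quantity equals $4.5$ in \cite{BBCCL}, and the condition leaves $b$, $\gamma$ and the steepness of $v$ free.

\begin{remark}
What we extend is existence. The theorems of \cite{BBCCL} also enclose particular orbits with high accuracy, which our method does not do.
\end{remark}

For the autonomous equations we use the $S^1$-equivariant degree, together with the idea of Chow and Mallet-Paret \cite{CMP} of confining a branch between periods that no solution can have. We show that $a_1$ is such a period for \eqref{eq:two}. The principal oscillation is slower than this, so a second barrier is needed. At the period $a_2-a_1$ the two delayed terms coincide, and \eqref{eq:two} becomes an equation with one delay. We do not exclude all solutions of that period. Instead, an explicit bound on minimal periods shows that they are at least threefold covers, and we prove that these covers do not affect the relevant part of the degree. The special role of simple and double covers is familiar from the orbit index of Mallet-Paret and Yorke \cite{MPY}. For \eqref{eq:thr}, the second barrier comes from an integral inequality.

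Sections~\ref{sec:forced}, \ref{sec:two} and~\ref{sec:thr} treat the three equations in turn. The continuation principle of Section~\ref{sec:cont} serves both autonomous problems. Section~\ref{sec:concl} lists what remains open. Throughout, $C^j$ is the space of real $2\pi$-periodic functions of class $C^j$, with norm $\|\cdot\|_j$. A period need not be minimal unless we say so.

\section{The periodically forced equation}\label{sec:forced}

As in \cite{BBCCL}, we regard \eqref{eq:forced} as an equation on the whole line, with no sign condition on the lag.

\subsection{A zero-finding problem and its bounds}

Let $\eps_2\neq0$. With $y=1+\eps_2u$ and $f=\eps_2\phi+1+\eps_1$, equation \eqref{eq:forced} reads
\[
y'=g(y),\qquad g(y)(t)=-y(t)-\eps_1y(t-y(t))+f(t).
\]
Let $\mathbb Mg$ be the mean of $g$, and $\mathbb Jg$ the antiderivative of $g-\mathbb Mg$ with mean zero. For $s\in[0,1]$, the map
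\[
F_s(y)=y-\mathbb My-\mathbb Mg(y)-s\,\mathbb Jg(y)
\]
is a compact perturbation of the identity on $C^0$. Its zeros are the solutions of $y'=sg(y)$, $\mathbb Mg(y)=0$. This is the usual homotopy of coincidence degree theory \cite{GM}. The point is that the oscillation $\osc y=\max y-\min y$ has a bound independent of $\eps_1$.

\begin{lemma}\label{lem:forced}
If $F_s(y)=0$, then
\[
\osc y\le2\pi(1+2\pi+\osc f),\qquad |1+\eps_1|\,\|y\|_0\le\|f\|_0+(1+|\eps_1|)\osc y .
\]
\end{lemma}

\begin{proof}
Let $\theta(t)=t-y(t)$, so that $\theta'=1+s(y+\eps_1\,y\circ\theta-f)$. Suppose $\theta'(t_0)<0$. Since $\theta(t_0+2\pi)>\theta(t_0)$, there is a first $t_1\in(t_0,t_0+2\pi)$ with $\theta(t_1)=\theta(t_0)$, and $\theta'(t_1)\geq0$. The delayed term has the same value at $t_0$ and $t_1$, and $y(t_1)-y(t_0)=t_1-t_0$. Hence
\[
-\theta'(t_0)\le\theta'(t_1)-\theta'(t_0)=s\big(t_1-t_0-f(t_1)+f(t_0)\big)\le2\pi+\osc f .
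\]
Thus $y'\le1+2\pi+\osc f$ everywhere, which gives the first bound. The second follows from $\mathbb Mg(y)=0$, because $\mathbb My$ and $\mathbb M(y\circ\theta)$ lie within $\osc y$ of every value of $y$.
\end{proof}

\subsection{Proof of existence}

\begin{theorem}\label{th:forced}
Let $\eps_1,\eps_2\in\R$. Equation \eqref{eq:forced} has a $2\pi$-periodic solution for every $\phi\in C^0$ if and only if $\eps_1\neq-1$. The solutions are smooth if $\phi$ is smooth.
\end{theorem}

\begin{proof}
Let $\eps_1\neq-1$ and $\eps_2\neq0$. By Lemma~\ref{lem:forced}, $F_1$ and $F_0$ have the same Leray--Schauder degree on a large ball. The degree of $F_0$ is that of its restriction $c\mapsto(1+\eps_1)c-\mathbb Mf$ to the constants, namely $\pm1$. So $F_1$ has a zero.

If $\eps_1\ne-1$ and $\eps_2=0$, the equation is linear, with Fourier multipliers $in+1+\eps_1e^{-in}$. A vanishing multiplier would require $n\ne0$ and $\tan n=-n$, which is impossible because $\tan n$ is irrational. The Fredholm alternative gives a solution.

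If $\eps_1=-1$ and $\phi\equiv1$, a periodic solution would satisfy $u'\geq1$ at its minimum, so there is none. Smoothness follows by differentiating the equation.
\end{proof}

\section{The autonomous equation with two delays}\label{sec:two}

We assume $0<a_1<a_2$, $\kappa_1\geq0$ and $0\le\kappa_2<\gamma$, and we write
\[
K=\kappa_1+\kappa_2,\qquad d=a_2-a_1,\qquad \Delta(\lambda)=\lambda+\gamma+\kappa_1e^{-a_1\lambda}+\kappa_2e^{-a_2\lambda}.
\]
Delays $a_j+cu(t)$ with $c>0$ reduce to \eqref{eq:two} by rescaling $u$.

\subsection{Continuation between two frequencies}\label{sec:cont}

Let $X=C^1$, with $S^1$ acting by translation, and let $X^m$ be the subspace of $2\pi/m$-periodic functions. For $z=(\omega,s)$ in $Q=[\omega_0,\omega_1]\times[0,1]$, where $0<\omega_0<\omega_1$, consider
\begin{equation}\label{eq:abs}
\omega u'=G(u,z),\qquad u\in X .
\end{equation}
We make the following assumptions.
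\begin{itemize}
\item[(A1)] $G:X\times Q\to C^0$ commutes with translations, $G$ and $D_uG$ are continuous, and $\|G(u,z)\|_1\le C\|u\|_1$ on bounded sets. The solutions of \eqref{eq:abs} are bounded in $X$, uniformly in $z$.
\item[(A2)] $L_z=\omega\partial_t-D_uG(0,z)$ multiplies $e^{int}$ by $\Delta_s(in\omega)$. Here $\Delta_s(\lambda)$ is jointly continuous and entire in $\lambda$, and $\Delta_s(0)\neq0$. On $\re\lambda\geq0$, the function $\Delta_s(\lambda)-\lambda$ is uniformly bounded and $\Delta_0$ has no root.
\item[(A3)] For $s=1$, the operator $L_z:C^1\to C^0$ is Lipschitz in $\omega$, and $N(u,\omega)=G(u,z)-D_uG(0,z)u$ satisfies
\[
\|N(u,\omega)-N(\tilde u,\tilde\omega)\|_0\le Cr\|u-\tilde u\|_1+Cr^2|\omega-\tilde\omega|\quad\text{if }\|u\|_2,\|\tilde u\|_2\le r\le1 .
\]
\end{itemize}
By (A1), equation \eqref{eq:abs} is equivalent to $\Phi(u,z)=0$, where
\[
\Phi(u,z)=(\partial_t+1)^{-1}\big(u'-G(u,z)/\omega\big)=u-\mathcal K(u,z)
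\]
and $\mathcal K$ is compact. We call a zero $(u,z)$ a \emph{regular cover} if $u$ has minimal period $2\pi/m$ with $m\geq3$, and $\ker D_u\Phi(u,z)\subset X^m$.

We use the $S^1$-degree \cite{DGJM,IMV,EGKW} of equivariant compact fields $\bar\Omega\to X\times\R$ without zeros on $\partial\Omega$, where $\Omega\subset X\times\R^2$ is open, bounded and invariant. Let $\deg_1\in\Z$ be its component at the trivial isotropy group. We need the following known properties.
\begin{itemize}
\item[(D1)] $\deg_1$ is additive and homotopy invariant. It is unchanged by taking the product with the identity of another representation, and is computed by finite-dimensional reduction. It vanishes if the map has no zero, or if no point of the domain has trivial isotropy.
\item[(D2)] Let $A(z)$, $|z|\le1$, be a continuous family of equivariant linear compact perturbations of the identity, invertible on the constants for all $z$ and on $X$ for $|z|=1$. Let $W$ be the winding number along $|z|=1$ of its multiplier on $e^{it}$. Then $(A(z)u,\|u\|_1-\delta)$ has $\deg_1=\pm W$ on $\{\|u\|_1<2\delta,\ |z|<1\}$.
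\end{itemize}

\begin{lemma}\label{lem:wind}
Let $\Phi=I-\mathcal K$ be any equivariant compact field on $X\times Q$ with $D_u\Phi$ continuous, $\Phi(0,z)=0$, and no zero on $\|u\|_1=R$. Suppose that $A(z)=D_u\Phi(0,z)$ is invertible on the constants for $z\in Q$, and on $X$ for $z\in\partial Q$. If every zero with $z\in\partial Q$ and $0<\|u\|_1<R$ is a regular cover, then the winding number $W$ along $\partial Q$ is zero.
\end{lemma}

\begin{proof}
Identify $Q$ with the unit disc and put $\Phi(u,z)=\Phi(u,z/|z|)$ for $|z|>1$. Choose $\delta>0$ so small that no convex combination of $\Phi(u,z)$ and $A(z)u$ vanishes for $|z|\geq1$ and $0<\|u\|_1\le2\delta$. On $\Omega=\{\|u\|_1<R,\ |z|<2\}$ consider
\[
f=(\Phi,\varphi),\qquad\varphi=\min\{\|u\|_1-\delta,\ \tfrac32-|z|\}.
\]
Since $\varphi<0$ at the zeros of $\Phi$ on $\partial\Omega$, the map $f$ is homotopic to $(\Phi,-1)$ and has degree zero. Its zeros form two compact sets. Those with $\|u\|_1=\delta$ have $|z|<1$, and contribute $\pm W$ by (D2). The others have $|z|=\frac32$ and are regular covers. We show that these contribute zero.

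Consider a regular cover with isotropy $\Z_m$. Write $u=x+y$, with $x\in X^m$ and $y$ in the closed span $Y$ of the modes not divisible by $m$, and split $f=(f_1,f_2)$ with $f_2\in Y$. By equivariance $f_2(x,0,z)=0$. The operator $\partial_yf_2$ is injective and Fredholm of index zero at the cover, hence invertible. Nearby zeros therefore have $y=0$ and isotropy exactly $\Z_m$. Thus the covers split into finitely many compact sets $Z_m$ of constant isotropy.

Take a small invariant neighbourhood $U\times\{\|y\|_1<\rho\}$ of $Z_m$, and compose $\mathcal K$ with a Fej\'er operator of high order. This does not change the degree there. It changes $D_u\mathcal K$ uniformly little, since on $Z_m$ these derivatives form a compact family of compact operators. We may thus work in finite dimensions, with $f_2=B(x,y,z)y$ and $B$ invertible. Scaling $y$ deforms $f$ to $(f_1(x,0,z),B(x,0,z)y)$. The group $S^1/\Z_m$ acts freely on $U$. By transversality on the quotient, we can perturb the first component so that it vanishes on finitely many orbits.

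Near one such orbit, an equivariant retraction reduces $B$ to its values on the orbit, which are determined by one $\Z_m$-equivariant automorphism of $Y$. Put $m'=m/2$ if $m$ is even, and $m'=m$ otherwise. On the modes not divisible by $m'$, the group $\Z_m$ acts through nonreal characters. The equivariant automorphisms of this part of $Y$ form a product of complex general linear groups, so $B$ can be deformed to the identity on it. By (D1), the degree is then that of a map on a subset of $X^{m'}\times\R^2$. Since $m'\geq2$, its component $\deg_1$ vanishes.
\end{proof}

We call a characteristic function \emph{nonresonant} if its roots $i\nu$ with $\nu>0$ are simple and no two of them have a rational ratio. This holds trivially if there are none.

\begin{proposition}\label{prop:cont}
Assume (A1)--(A3), and let $\Delta_1$ be nonresonant. Suppose that:
\begin{itemize}
\item[(i)] on the sides $s=0$, $\omega=\omega_0$ and $\omega=\omega_1$ of $Q$, we have $\Delta_s(in\omega)\neq0$ for all $n\geq1$, and every nonzero solution of \eqref{eq:abs} is a regular cover;
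\item[(ii)] no $\Delta_s$ has a root with $\re\lambda\geq0$ and $\im\lambda\in\{\omega_0,\omega_1\}$;
\item[(iii)] $\Delta_1$ has a root with $\re\lambda>0$ and $\omega_0<\im\lambda<\omega_1$.
\end{itemize}
Then \eqref{eq:abs} has a nonzero solution with $s=1$ and $\omega\in[\omega_0,\omega_1]$.
\end{proposition}

\begin{proof}
Suppose it has none.

\textbf{Step 1: removing the imaginary roots.} There are finitely many points $z_*=(\omega_*,1)$ at which $\Delta_1(in\omega_*)=0$ for some $n\geq1$. By nonresonance, $n$ is unique for each of them. Let $P$ be the projection on the modes $\pm n$. After a translation, any $u$ has the form $2r\cos nt+y$ with $r\geq0$ and $Py=0$.

For small $r$, $s=1$ and $\omega$ near $\omega_*$, the equation $(I-P)(L_zu-N(u,\omega))=0$ has a unique small solution $y(r,\omega)$. It is continuous, and $\|y\|_1=O(r)$. Then $\omega u'-G$ lies in the range of $P$ and is $O(r)$, so $\|u\|_2=O(r)$ by (A1). Subtracting the equations for two frequencies and using (A3), we find that $y$ is Lipschitz in $\omega$ with constant $O(r)$.

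Let $r\rho(r,\omega)$ be the $n$th Fourier coefficient of $N(u,\omega)$. By (A3), $\rho$ is $O(r)$ and is Lipschitz in $\omega$ with constant $O(r)$. Since $\Delta_1$ is locally invertible at $in\omega_*$, the contraction principle shows that
\[
\Delta_1(x+in\omega)=\rho(r,\omega)
\]
has a unique real solution $(x(r),\omega(r))$ near $(0,\omega_*)$, continuous in $r$. If $x(r)=0$ for some $r>0$, we obtain a nonzero solution of \eqref{eq:abs}. Hence $x(r)$ has a fixed strict sign for small $r>0$.

Choose a continuous function $\chi$ on $Q$ of the opposite sign, supported near $z_*$, with $\chi(z_*)\neq0$. In $L_z$, replace the multiplier on $e^{int}$ by $\Delta_s(\epsilon\chi(z)+in\omega)$, and that on $e^{-int}$ by its conjugate. Do this at every $z_*$. For small $\epsilon>0$ the new linearization is invertible on $\partial Q$. A small nonzero solution near $z_*$ with $s=1$ would need $x(r)=\epsilon\chi(z)$, which is impossible. By compactness, for a fixed large $R$ and small $\epsilon$, the new problem has no solution on $\|u\|_1=R$, and no nonzero solution with $s=1$ and $\|u\|_1<R$. Lemma~\ref{lem:wind} gives $W=0$.

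\textbf{Step 2: computing $W$.} The number $W$ is the winding number of $\Delta_s(\epsilon\chi_1(z)+i\omega)$ along $\partial Q$, where $\chi_1$ is the sum of the functions $\chi$ with $n=1$. By (ii) and (A2), for large $\Lambda$ the function $\Delta_s(x+i\omega)$ has no zero on the faces $s=0$, $\omega=\omega_0$, $\omega=\omega_1$ and $x=\Lambda$ of the box $[0,\Lambda]\times Q$. Slide the three unmodified sides of $\partial Q$ across these faces into the face $s=1$. By the argument principle, $|W|$ is the number of roots $x+i\omega$ of $\Delta_1$ with $\omega_0<\omega<\omega_1$ and $x>\epsilon\chi_1(\omega,1)$. This is positive by (iii), a contradiction.
\end{proof}

\subsection{A priori bounds and the period $a_1$}

The monotonicity and the bounds in the next lemma go back to \cite{HDMU}. We include the short proof for periodic solutions.

\begin{lemma}\label{lem:apriori}
A nonzero periodic solution of \eqref{eq:two} is smooth, takes both signs, and satisfies $u'<1$ and $-a_1<u\le Ka_1/\gamma$. It does not have period $a_1$.
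\end{lemma}

\begin{proof}
Smoothness follows by differentiation. A solution of one sign is monotone, hence constant, hence zero. Let $\theta(t)=t-u(t)$. Then
\begin{equation}\label{eq:theta}
\theta''=\gamma(1-\theta')+\theta'\sum_j\kappa_ju'(\theta-a_j).
\end{equation}
So $\theta''>0$ at every zero of $\theta'$. As $\theta'$ is periodic with mean $1$, it is positive. This proves $u'<1$.

Let $M_+=\max u$ and $-M_-=\min u$. At a maximum point, $u'<1$ gives $u(t-a_1-M_+)\geq-a_1$, so $\gamma M_+\le\kappa_1a_1+\kappa_2M_-$. Suppose $M_-\geq a_1$. At a minimum point we then have $u(t-a_1+M_-)\le-a_1$, so $\gamma M_-+\kappa_1a_1\le\kappa_2M_+$. The sum of these two inequalities contradicts $\kappa_2<\gamma$. Hence $M_-<a_1$, and $\gamma M_+\le KM_-\le Ka_1$.

Finally, $u'<1$ implies that $u(t-u(t))$ has the sign of $u(t)$. If $a_1$ is a period, this is the first delayed term of \eqref{eq:two}. At a maximum point of $|u|$ the equation then gives $\gamma|u|\le\kappa_2|u|$, which is impossible.
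\end{proof}

\subsection{The period $a_2-a_1$}

On $d$-periodic functions, \eqref{eq:two} coincides with
\begin{equation}\label{eq:one}
u'(t)=-\gamma u(t)-Ku(\eta(t)),\qquad\eta(t)=t-a-u(t),\quad a=a_1 .
\end{equation}
Lemma~\ref{lem:apriori} applies to \eqref{eq:one}, so $\eta$ is increasing and $\eta(t)<t$. The next two lemmas use the sign-change and phase-plane ideas of \cite{MPN,MPS,KA}. We prove the versions we need directly.

\begin{lemma}\label{lem:simple}
Let $\alpha,\beta$ be continuous and $T$-periodic, with $\int_0^T\alpha>0$ and $\beta>0$. Let $\eta$ be an increasing homeomorphism of $\R$ with $\eta(t+T)=\eta(t)+T$. Then every nonzero $T$-periodic solution of $y'+\alpha y=-\beta\,y\circ\eta$ has only simple zeros.
\end{lemma}

\begin{proof}
Let $\sch(f)$ be the number of sign changes of $f$ around $\R/T\Z$. Let $\mathcal Tf$ be the periodic solution of $y'+\alpha y=-\beta f\circ\eta$. The operator $\mathcal T$ is compact on the continuous periodic functions. The mean value theorem, applied to $e^{\int\alpha}\mathcal Tf$, gives $\sch(\mathcal Tf)\le\sch(f)$.

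Let $y=\mathcal Ty\neq0$. The spectral projection of $\mathcal T$ for $|\lambda|\geq1$ has finite rank, so it maps some real trigonometric polynomial $f$ to $y$. Then $\mathcal T^nf\to y$, and hence $\sch(y)\le\sch(f)<\infty$. Also $\sch(y)>0$, because $-\mathcal T$ is a positive operator.

Cut the circle, at zeros of $y$, into $\sch(y)$ intervals on which $y$ is alternately nonnegative and nonpositive, and not identically zero. Put $x=e^{\int\alpha}y$. Its derivative changes sign in each interval. Since $x'$ has the sign of $-y\circ\eta$, it has no further sign changes. So on each interval $|x|$ is first nondecreasing and then nonincreasing. In particular, consecutive components of $\{y\neq0\}$ carry opposite signs, and therefore the same is true for $x'$.

Every zero of $y$ lies in an interval $[t_-,t_+]$ on which $x$ is monotone, with $x'(t_\pm)\neq0$. By the alternation just proved, $x'$ has no zero in that interval.
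\end{proof}

\begin{lemma}\label{lem:shape}
Let $u$ be a nonconstant solution of \eqref{eq:one} with minimal period $p$. Then $u'$ has exactly two zeros per period. Moreover, every solution of the variational equation
\begin{equation}\label{eq:var}
y'+\big(\gamma-K\,u'\circ\eta\big)y=-K\,y\circ\eta
\end{equation}
that has a multiple of $p$ as a period is $p$-periodic.
\end{lemma}

\begin{proof}
By \eqref{eq:theta}, $\gamma-Ku'\circ\eta=\gamma/\theta'-\theta''/\theta'$, which has positive mean. So Lemma~\ref{lem:simple} applies to the space $E$ of $mp$-periodic solutions of \eqref{eq:var}. Hence $\dim E\le2$, and two independent elements have a nowhere vanishing Wronskian. Translation by $p$ acts on $E$ with finite order and fixes $u'$. If it were not the identity, some nonzero $y\in E$ would satisfy $y(t+p)=-y(t)$, and the Wronskian of $y$ and $u'$ would change sign. This proves the second claim. We also see that the zeros of $u'$ are simple.

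Put $w=u\circ\theta^{-1}$. Then $\theta^{-1}=\mathrm{id}+w$, the minimal period of $w$ is $p$, and
\[
\frac{w'}{1+w'}+\gamma w=-Ku(\cdot-a).
\]
Let $\tilde u,\tilde w$ be the translates of $u,w$ by an amount in $(0,p)$. Put $\tilde\theta=\mathrm{id}-\tilde u$ and $y=\tilde w-w\ne0$. Then
\[
\frac{y'}{(1+w')(1+\tilde w')}+\gamma y=-K(\tilde u-u)(\cdot-a).
\]
Here $\tilde u-u=\theta-\tilde\theta$ is a positive continuous multiple of $y\circ\theta=\tilde\theta^{-1}\circ\theta-\tilde\theta^{-1}\circ\tilde\theta$. By Lemma~\ref{lem:simple}, $y$ has no double zero. Hence $(w,w')$ is a simple closed curve, and it is regular because the zeros of $w'$ are simple. Its tangent $(w',w'')$ passes through the vertical only clockwise, and its turning number is $\pm1$. So $w'$ has exactly two zeros per period, and so does $u'$.
\end{proof}

The following bound is the main estimate. We follow a level of $u$ through one oscillation. The time lost to the damping is hard to control at a given level, but its average over levels is small.

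\begin{proposition}\label{prop:period}
Let $u$ be a nonconstant solution of \eqref{eq:one} with minimal period $p$, and let $k=K/\gamma$. Then
\[
p\notin(a,2a]\qquad\text{and}\qquad p<(k+3)(a+2/\gamma).
\]
If $\gamma=4.75$, $a=1.3$ and $K\le8.36$, then $p<4.7$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:shape}, a period consists of one interval where $u>0$ and one where $u<0$, separated by simple zeros. At a zero $t$ we have $u'(t)=-Ku(t-a)$. If $a<p$, this forces $t-a$ to lie in the sign interval ending at $t$. Both intervals are then longer than $a$, so $p>2a$.

\textbf{Step 1: following a level.} Let $t_0<t_1<t_2<t_3$ be consecutive extrema, with $u(t_0)=-M_-$ and $u(t_1)=M_+$. Let $A$ and $B$ be the inverses of $u$ on $[t_0,t_1]$ and $[t_1,t_2]$. Put
\[
y=u+u'/\gamma=-k\,u\circ\eta .
\]
Evaluating at the extrema gives $M_+\le kM_-$ and $M_-\le kM_+$. Hence $k\geq1$ and $\sigma_0:=M_+/k\le M_-<a$. For $0<\sigma<\sigma_0$, define the lengths
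\[
\ell_1=\big|\{t\in(t_2,t_3):u<k\sigma<y\}\big|,\qquad\ell_2=\big|\{t\in(t_1,t_2):y<-\sigma<u\}\big| .
\]

Let $\tau_2$ be the last time before $B(-\sigma)$ at which $y=-\sigma$. Since $y(t_1)=M_+$, we have $\tau_2>t_1$ and $B(-\sigma)-\tau_2\le\ell_2$. The function $u\circ\eta$ equals $\sigma/k$ at $\tau_2$ and is larger just afterwards. So $\eta(\tau_2)\in A(\sigma/k)+p\Z$. As $\eta(\tau_2)<t_2$, we get $\eta(\tau_2)\le A(\sigma/k)$, and hence
\[
B(-\sigma)-A(\sigma/k)\le\ell_2+a+u(\tau_2).
\]
In the same way, the last time $\tau_1$ before $A(k\sigma)+p$ at which $y=k\sigma$ satisfies $\eta(\tau_1)\le B(-\sigma)$ and $u(\tau_1)<k\sigma$. Hence
\[
A(k\sigma)+p-B(-\sigma)\le\ell_1+a+k\sigma .
\]
Since $u'<1$, we also have $A(k\sigma)-A(\sigma/k)\geq k\sigma-\sigma/k$. Combining the three inequalities,
\begin{equation}\label{eq:level}
p\le2a+\ell_1+\ell_2+u(\tau_2)+\sigma/k .
\end{equation}

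\textbf{Step 2: averaging.} A bar denotes the mean over $\sigma\in(0,\sigma_0)$. On $(t_1,t_2)$ we have $dt=|du|/(\gamma(u-y))$. By Fubini's theorem,
\[
\sigma_0\bar\ell_2=\frac1\gamma\int_{-M_-}^{M_+}\frac{|(y,u)\cap(-\sigma_0,0)|}{u-y}\,du .
\]
The integrand is zero for $u\le-\sigma_0$, at most $1$ for $u\le0$, and at most $\sigma_0/(\sigma_0+u)$ for $u>0$. The same computation applies to $\ell_1$, with the interval $(u,y)$ and the levels $(0,M_+)$. There $u\geq-kM_+$, and the integrand vanishes for $u\le-1/\gamma$ because $y-u<1/\gamma$. We obtain
\begin{equation}\label{eq:lags}
\gamma\bar\ell_2\le1+\ln(1+k),\qquad\gamma\bar\ell_1\le1+\ln\Big(1+\min\Big\{k,\frac1{\gamma M_+}\Big\}\Big).
\end{equation}
Since $u(\tau_2)+\sigma/k\le(k+1)\sigma_0<(k+1)a$, averaging \eqref{eq:level} gives the general bound.

\textbf{Step 3: the values $\gamma=4.75$, $a=1.3$, $K\le8.36$.} On $[t_1,t_2]$, the function $g=-u'\geq0$ satisfies
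\[
g'=-\gamma g+K(1+g)\,u'\circ\eta\le8.36+3.61g .
\]
Let $\Psi(g)=\int_0^gx\,(8.36+3.61x)^{-1}dx$. Then $(\Psi(g))'\le-u'$, so $\Psi(g)\le M_+-u$. The function $g/\gamma-\Psi(g)$ is maximal at $g=22/3$, where it equals
\[
\frac{22}3\Big(\frac1{4.75}-\frac1{3.61}\Big)+\frac{8.36}{3.61^2}\ln\frac{25}6<0.43 .
\]
At $\tau_2$ we have $g/\gamma=u+\sigma$. Therefore $2u(\tau_2)\le M_+-\sigma+0.43$. Averaging \eqref{eq:level} and using $1\le k\le1.76$, we find
\[
p\le2.815+\frac{\sigma_0}2\Big(k+\frac1k-\frac12\Big)+\bar\ell_1+\bar\ell_2\le2.815+0.915\,\sigma_0+\bar\ell_1+\bar\ell_2 .
\]
By \eqref{eq:lags}, $\bar\ell_1,\bar\ell_2<0.425$. If $\sigma_0\le1$, this gives $p<4.58$. If $1<\sigma_0<1.3$, then $M_+>1$, so $\bar\ell_1<(1+1/\gamma)/\gamma<0.255$ and $p<4.69$.
\end{proof}

\subsection{The characteristic roots}

The first lemma allows us to include parameters that lie on further Hopf curves.

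\begin{lemma}\label{lem:nonres}
If $\gamma,a_1,a_2$ are rational, then $\Delta$ is nonresonant for all $\kappa_1,\kappa_2$.
\end{lemma}

\begin{proof}
Write $a_j=p_j/q$ with positive integers $p_j,q$. By Lindemann's theorem, if $\omega>0$ then $\omega$ and $e^{i\omega/q}$ are not both algebraic.

Suppose $i\omega$ is a double root, and put $X_j=\kappa_je^{-ia_j\omega}$. Solving $\Delta=\Delta'=0$ gives
\[
X_1=-\frac{1+a_2(\gamma+i\omega)}d,\qquad X_2=\frac{1+a_1(\gamma+i\omega)}d .
\]
The number $X_1^{p_2}\bar X_2^{p_1}$ is real. This is a polynomial equation for $\omega$ with rational coefficients. It is nontrivial: its linear coefficient is a nonzero multiple of $a_2^2/(1+a_2\gamma)-a_1^2/(1+a_1\gamma)>0$. So $\omega$ is algebraic, and so is $e^{-2ia_1\omega}=X_1/\bar X_1$, a contradiction.

Next suppose $in_1\omega$ and $in_2\omega$ are roots, with integers $0<n_1<n_2$. Let $g(x)=\sin(n_1x)/n_1-\sin(n_2x)/n_2$. Imaginary and real parts give $\sum_j\kappa_jg(a_j\omega)=\sum_j\kappa_jg'(a_j\omega)=0$. Hence
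\[
g(a_1\omega)g'(a_2\omega)-g(a_2\omega)g'(a_1\omega)=0 .
\]
The left side is a Laurent polynomial in $e^{i\omega/q}$ with algebraic coefficients. It is not identically zero, since $g(x)\sim cx^3$ at $0$ with $c\neq0$, and $a_1\neq a_2$. So the numbers $E_{jl}=e^{-in_la_j\omega}$ are algebraic and $\omega$ is transcendental.

Choose a map $\ell:\R\to\R$, linear over the real algebraic numbers, with $\ell(1)=0$ and $\ell(\omega)=1$. Applying it to real and imaginary parts, we obtain for $l=1,2$
\[
\sum_j\kappa_jE_{jl}=-\gamma-in_l\omega,\qquad\sum_j\ell(\kappa_j)E_{jl}=-in_l .
\]
The right sides are linearly independent over $\R$, so the real coefficient matrix is invertible. Thus $E_{jl}=\alpha_j+i\beta_jn_l$, with real $\alpha_j,\beta_j$ independent of $l$ and $(\beta_1,\beta_2)\neq0$. Now $|E_{j1}|=|E_{j2}|$ forces $n_1=n_2$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:roots}
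\begin{itemize}
\item[(a)] If $j\geq1$ and $\kappa_1\geq2\gamma+2\pi(j+1)/a_1$, then $\Delta$ has a root with $\re\lambda>0$ and $2\pi j<a_1\im\lambda<2\pi(j+1)$.
\item[(b)] If \eqref{eq:CHK} holds and $K\geq8.36$, then $\Delta$ has a root with $\re\lambda>0$ and $a_1\im\lambda>2\pi$.
\item[(c)] If \eqref{eq:CHK} holds, $\kappa_2=3$ and $\kappa_1\geq3.27$, then $\Delta$ has a root with $\re\lambda>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Deform $\Delta$ linearly to $\gamma+\kappa_1e^{-a_1\lambda}$, which has one root in this half-strip. During the deformation, $\kappa_1e^{-a_1\lambda}$ dominates on the vertical side, and the real part is positive on the horizontal sides and far to the right.

For (b) take $(l_1,l_2)=(3,13)$, and for (c) take $(l_1,l_2)=(1,5)$. For $\lambda=x+i\omega$ with $x\geq0$ and $\omega>0$, put $\varphi=\arg(\lambda+\gamma)\in(0,\pi/2)$ and $\psi_j=l_j\pi-a_j\omega-\varphi$. Both $\psi_j$ decrease in $\omega$, and $\Delta(\lambda)=0$ means
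\[
\Gamma:=\frac{\kappa_1e^{-a_1x+i\psi_1}+\kappa_2e^{-a_2x+i\psi_2}}{|\lambda+\gamma|}=1 .
\]
Consider the curved half-strip $x\geq0$, $|\psi_2|\le\pi$. In case (b) it lies above $\omega=6>2\pi/a_1$, and $60\psi_1=11\pi+13\psi_2-47\varphi$. In case (c) we have $60\psi_1=-5\pi+13\psi_2-47\varphi$, and $\varphi<0.45$ on $\psi_2=\pi$. In both cases $|\psi_1|<\pi$, with $\psi_1>0$ on $\psi_2=\pi$ and $\psi_1<0$ on $\psi_2=-\pi$. So $\im\Gamma>0$ on the lower side, $\im\Gamma<0$ on the upper side, and $|\Gamma|<1$ far to the right. By the argument principle, it suffices to show that $\Gamma>1$ at each point of the side $x=0$ where $\Gamma$ is real. At such a point $\psi_1\psi_2\le0$.

(b) Both $\psi_j$ are positive at $\omega=6.52$, where $\varphi<0.942$. Both are negative at $\omega=6.65$, where $\varphi>0.950$. So $\omega$ lies between these values. There $\psi_2-\psi_1=10\pi-4.7\omega>0$ and $d\varphi/d\omega<0.08$, which gives
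\[
0\le-\psi_1\le1.38(\omega-6.52),\qquad0\le\psi_2\le6.08(6.65-\omega).
\]
Thus $|\psi_1|\psi_2<0.0355$. Since $\tan t\le1.06\,t$ on $[0,0.4]$, the number $T=\tan(|\psi_1|/2)\tan(\psi_2/2)$ is less than $0.01$. The chord from $e^{i\psi_1}$ to $e^{i\psi_2}$ meets the real axis at $(1-T)/(1+T)$. Hence
\[
\Gamma\,|\gamma+i\omega|=K\frac{1-T}{1+T}>8.19>|\gamma+6.65i| .
\]

(c) Here $-\pi/2<\psi_1<0<\psi_2$, and
\[
\kappa_1=\frac{3\sin\psi_2}{\sin|\psi_1|},\qquad\Gamma\,|\gamma+i\omega|=\frac{3\sin(4\pi-4.7\omega)}{\sin|\psi_1|}.
\]
The condition $\psi_1<0$ gives $\omega>2.09$. If $\omega\geq2.445$, then $\psi_2<0.5627$ and $|\psi_1|>0.5122$, so $\kappa_1<3.27$. Thus $\omega<2.445$ and $|\gamma+i\omega|<5.35$. The second quotient is at least $3\cdot0.387/0.212$ for $\omega\le2.24$, and at least $3\cdot0.879/0.491$ for $\omega\geq2.24$. Both numbers exceed $5.35$.
\end{proof}

\subsection{Proof of existence}

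\begin{theorem}\label{th:two}
Let $0<a_1<a_2$, $\kappa_1\geq0$ and $0\le\kappa_2<\gamma$. Assume that $\gamma,a_1,a_2$ are rational, or that $\Delta$ has no purely imaginary root.
\begin{itemize}
\item[(a)] Suppose that $(\gamma,a_1,a_2)=(4.75,1.3,6)$, or that
\begin{equation}\label{eq:sep}
a_2\geq13a_1\Big(1+\frac2{\gamma a_1}\Big)^2 .
\end{equation}
If $\Delta$ has a root with positive real part, then \eqref{eq:two} has a nonconstant periodic solution, with period at most $a_2-a_1$.
\item[(b)] Let the delays be arbitrary and $j\geq1$. If $\Delta$ has a root with $\re\lambda>0$ and $2\pi j<a_1\im\lambda<2\pi(j+1)$, then \eqref{eq:two} has a nonconstant solution with a period in $(a_1/(j+1),a_1/j)$. This applies whenever $\kappa_1\geq2\gamma+2\pi(j+1)/a_1$.
\end{itemize}
These solutions are smooth, and both delays are positive along them.
\end{theorem}

\begin{proof}
Replace $\kappa_j$ by $s\kappa_j$, and rescale the period $2\pi/\omega$ to $2\pi$. This gives \eqref{eq:abs} with
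\[
G=-\gamma u-s\sum_j\kappa_ju(t-\omega a_j-\omega u(t)),\qquad\Delta_s(\lambda)=\lambda+\gamma+s\sum_j\kappa_je^{-a_j\lambda}.
\]
The bound in (A1) is Lemma~\ref{lem:apriori}, which also shows that nonzero solutions are nonconstant, smooth and have positive delays. The estimate in (A3) follows from
\[
N(u,\omega)(t)=\omega u(t)\sum_j\kappa_j\int_0^1u'\big(t-\omega a_j-\vartheta\omega u(t)\big)\,d\vartheta .
\]
The rest of (A1)--(A3) is immediate. For $s=0$ the only periodic solution is zero, and $\Delta_1$ is nonresonant by hypothesis or by Lemma~\ref{lem:nonres}.

If $a_1\omega\in2\pi\Z$, there is no nonzero solution by Lemma~\ref{lem:apriori}. Also $\re\Delta_s\geq\gamma-\kappa_2>0$ when $\re\lambda\geq0$ and $a_1\im\lambda\in2\pi\Z$. Proposition~\ref{prop:cont} and Lemma~\ref{lem:roots}(a) now give (b).

For (a), assume first that $\gamma,a_1,a_2$ are rational. By (b), we may suppose that every unstable root has $|\im\lambda|<\omega_1:=2\pi/a_1$. Lemma~\ref{lem:roots} then gives $K<8.36$ in case \eqref{eq:CHK}, and $K<3\gamma+4\pi/a_1$ in case \eqref{eq:sep}. Take $\omega_0=2\pi/d$. We check the remaining hypotheses of Proposition~\ref{prop:cont}.

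\emph{Low frequencies.} Let $\lambda=x+i\omega$ with $x\geq0$ and $0\le\omega\le\omega_0$. If $a_1\omega\le\pi/2$, then $\re\Delta_s\geq\gamma-\kappa_2>0$. This covers case \eqref{eq:sep}. In case \eqref{eq:CHK} with $a_1\omega>\pi/2$, both $a_1\omega$ and $a_2\omega-2\pi$ lie in $(0,1.74)$, so $\re\Delta_s\geq\gamma-0.17K>0$. This proves (ii) and (iii).

\emph{The linearization at $\omega_0$.} If $\Delta_s(in\omega_0)=0$, then $(\gamma+in\omega_0)e^{in\omega_0a_1}=-sK$ is real. The exponential is a root of unity, $\gamma$ is a positive rational and $n\omega_0$ is transcendental, so this is impossible.

\emph{Nonzero solutions at $\omega_0$.} These are solutions of \eqref{eq:one}, with $sK$ in place of $K$, of minimal period $p=d/m$. In case \eqref{eq:CHK}, Proposition~\ref{prop:period} excludes $p=4.7$ and $p=2.35$. In case \eqref{eq:sep}, it gives
\[
2p<a_1\Big(12+\frac{8\pi}{\gamma a_1}\Big)\Big(1+\frac2{\gamma a_1}\Big)\le d .
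\]
In both cases $m\geq3$. The kernel of $D_u\Phi$ consists of the $d$-periodic solutions of \eqref{eq:var}, so by Lemma~\ref{lem:shape} the solution is a regular cover. This proves (i), and Proposition~\ref{prop:cont} applies.

Finally, suppose \eqref{eq:sep} holds and $\Delta$ has no imaginary root. Approximate $(\gamma,a_1,a_2)$ by rational triples satisfying \eqref{eq:sep}. The unstable root persists, so we obtain solutions $u_n\neq0$, bounded in $C^2$, with frequencies in a compact subset of $(0,\infty)$. A subsequence converges to a solution. If the limit were zero, a subsequence of $u_n/\|u_n\|_0$ would converge to a nonzero periodic solution of the linearized equation, and there is none.
\end{proof}

By Lemma~\ref{lem:roots}(c), part (a) applies to \eqref{eq:CHK} with $\kappa_2=3$ and every $\kappa_1\geq3.27$. In particular, it contains the existence statement of \cite{BBCCL}. Numerically, instability begins at $\kappa_1\approx3.206$ \cite{CHK}.

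\section{The gene regulatory model}\label{sec:thr}

In \eqref{eq:thr}, let $a,b,\mu,\gamma>0$ and
\[
v(x)=\frac{v^-\theta_v^m+v^+x^m}{\theta_v^m+x^m},\qquad0<v^+<v^-,\quad m,\theta_v>0 .
\]

\subsection{Reduction to a constant delay}

We use the change of time of Smith \cite{Smith}. Put $h=1/v$ and $h_\pm=1/v^\pm$, and consider
\begin{equation}\label{eq:x}
x'(r)=be^{-\mu\tau(r)}h(x(r-a))-\gamma x(r)h(x(r)),\qquad\tau(r)=\int_{r-a}^rh(x).
\end{equation}
If $x$ is a periodic solution and $t(r)=\int_0^rh(x)$, then $w(t(r))=x(r)$ defines a periodic solution of \eqref{eq:thr}.

Evaluating \eqref{eq:x} at extrema shows that, for any continuous $h$ with values in $[h_-,h_+]$, periodic solutions satisfy
\begin{equation}\label{eq:xb}
\frac{bh_-}{\gamma h_+}e^{-\mu ah_+}\le x\le\frac{bh_+}{\gamma h_-}.
\end{equation}
We may therefore modify $h$ to the left of this interval, so that it is smooth and nondecreasing on $\R$, with values in $[h_-,h_+]$.

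There is a unique equilibrium $\xi$, given by $\gamma\xi=be^{-\mu ah(\xi)}$. With $\beta=\gamma\xi h'(\xi)>0$, $\tilde\gamma=\gamma h(\xi)$ and $\tilde\mu=\mu h(\xi)$, its characteristic function is
\begin{equation}\label{eq:char}
\Delta(\lambda)=\lambda+\tilde\gamma+\beta\Big(1+\frac{\tilde\mu}\lambda\Big)\big(1-e^{-a\lambda}\big).
\end{equation}
The characteristic roots in the original time are those of $\Delta$ multiplied by $v(\xi)$.

\subsection{The periods $a$ and $2a$}

\begin{lemma}\label{lem:2a}
Let $h:\R\to[h_-,h_+]$ be smooth and nondecreasing. Then every $a$-periodic solution of \eqref{eq:x} is constant. If $\mu ah_+\le5.7$, so is every $2a$-periodic solution.
\end{lemma}

\begin{proof}
If $x$ is $a$-periodic, then $\tau$ is constant and $x$ solves a scalar autonomous ordinary differential equation. Hence $x$ is constant.

Let $x$ be $2a$-periodic. Put $H=h(x)$, $\tilde H=H(\cdot-a)$, $S=(H+\tilde H)/2$ and $D=(H-\tilde H)/2$. The sum $T=\tau+\tau(\cdot-a)$ is constant. The function $z=\mu(T/2-\tau)$ satisfies $z(r+a)=-z(r)$. With $B=be^{-\mu T/2}$, we have
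\[
x'=Be^z\tilde H-\gamma xH,\qquad z'=-2\mu D .
\]
Unmarked integrals below are over $[0,2a]$. Let $c=\int H^2/\int H$, and choose $x_c$ with $h(x_c)=c$. Multiply the first equation by $H-c$ and integrate. Since $\int H(H-c)=0$,
\[
B\int(H-c)\tilde He^z=\gamma\int(x-x_c)H(H-c)\geq0 .
\]
Now $\int De^z=0$, and $S$ and $H\tilde H=S^2-D^2$ are $a$-periodic. With $f=S(S-c)$, the inequality therefore reads $\int(f-D^2)\cosh z\geq0$. The definition of $c$ gives $\int f=-\int D^2\le0$. Hence
\[
\int D^2(\cosh z+1)\le\int f(\cosh z-1).
\]
For $\zeta=\sinh(z/2)$, this is exactly
\begin{equation}\label{eq:hill}
\int_0^a(\zeta')^2\le\mu^2\int_0^af\zeta^2 .
\end{equation}

Since $\zeta(r+a)=-\zeta(r)$, we have both
\[
\int_0^a(\zeta')^2\geq\frac{\pi^2}{a^2}\int_0^a\zeta^2\qquad\text{and}\qquad\int_0^a(\zeta')^2\geq\frac4a\max\zeta^2 .
\]
If $\mu ac\geq4$, then $\mu^2a^2f\le5.7\cdot1.7<\pi^2$, and the first inequality together with \eqref{eq:hill} gives $\zeta=0$. If $\mu ac<4$, use $f\geq-c^2/4$ and $\int f\le0$. They give $\mu^2\int_0^a\max(f,0)\le\mu^2ac^2/4<4/a$, and the second inequality gives $\zeta=0$. So $H=\tilde H$ and $x'=h(x)(B-\gamma x)$, and $x$ is constant.
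\end{proof}

\subsection{Proof of existence}

\begin{theorem}\label{th:thr}
Suppose that \eqref{eq:char} has a root $\lambda$ with $\re\lambda>0$. If $\mu a/v^+\le5.7$, or if $a|\im\lambda|>2\pi$, then \eqref{eq:thr} has a positive nonconstant periodic solution.
\end{theorem}

\begin{proof}
Replace $h$ by $h_s=h(\xi)+s(h-h(\xi))$. This keeps the equilibrium, the monotonicity and the bounds $h_\pm$, and it replaces $\beta$ by $s\beta$. Put $u=x-\xi$ and rescale the period to $2\pi$. The resulting $G$ is a smooth function of $u(t)$, $u(t-\omega a)$ and $\int_0^ah_s(\xi+u(t-\omega r))\,dr$. Together with \eqref{eq:xb}, this gives (A1)--(A3). For $s=0$ the only periodic solution is $u=0$.

Let $\re\lambda\geq0$. If $a\im\lambda\in\pi\Z$, then $1-e^{-a\lambda}\geq0$, so $\re\Delta_s>0$. If $a|\im\lambda|\le\pi$, then $\re\int_0^ae^{-\lambda r}dr\geq0$ by the second mean value theorem, and again $\re\Delta_s>0$. After conjugation, the given root therefore has $a\im\lambda$ in $(\pi,2\pi)$, or in $(2\pi j,2\pi(j+1))$ for some $j\geq1$. Let $a\omega_0$ and $a\omega_1$ be the endpoints of that interval. Then (ii) and (iii) of Proposition~\ref{prop:cont} hold, and so does (i), by Lemma~\ref{lem:2a}.

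It remains to check nonresonance. Nonzero roots of $\Delta$ solve
\[
e^{-a\lambda}=R(\lambda):=1+\frac{\lambda(\lambda+\tilde\gamma)}{\beta(\lambda+\tilde\mu)}.
\]
With $\nu^2=2\beta(\tilde\mu-\tilde\gamma)-\tilde\gamma^2$, we have
\[
|R(i\omega)|^2-1=\frac{\omega^2(\omega^2-\nu^2)}{\beta^2(\omega^2+\tilde\mu^2)}.
\]
So the only possible imaginary roots are $\pm i\nu$, with $\nu>0$. At a double root, $R'/R=-a$ would be real, and $|R(i\omega)|$ would be stationary at $\nu$. The formula shows that it is not. Proposition~\ref{prop:cont} now gives a periodic solution $x\neq\xi$. It is nonconstant because the equilibrium is unique, and positive by \eqref{eq:xb}.
\end{proof}

\begin{remark}
The equilibrium is unstable if $\nu^2>(2\pi/a)^2$. Indeed, let the delay in \eqref{eq:char} grow from $0$ to $a$ with the coefficients frozen. A root reaches $i\nu$ on the way, and every crossing is to the right because $|R(i\omega)|$ increases at $\nu$; compare \cite{CvdD}. For the parameters of \cite{BBCCL}, one has $\mu a/v^+=4.5$, $\xi\approx1.016$ and $\nu a\approx7.5$, so Theorem~\ref{th:thr} covers them.
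\end{remark}

\section{Conclusion and open questions}\label{sec:concl}

The three existence statements of \cite{BBCCL} hold on large explicit parameter sets. For the forced equation, the set is the largest one that works for every forcing. For the two autonomous families, linear instability is enough.

Three questions remain open. First, Theorem~\ref{th:forced} does not decide solvability on the line $\eps_1=-1$ for the particular forcing $\cos+\sin$. Second, we do not know whether instability forces a periodic solution of \eqref{eq:two} for all $\gamma,a_1,a_2$. Our argument for the lowest frequencies needs $a_2-a_1$ to exceed the minimal periods of \eqref{eq:one}. Third, we do not know whether the restriction on $\mu a/v^+$ in Theorem~\ref{th:thr} can be removed. It is needed only when all unstable roots satisfy $a|\im\lambda|<2\pi$.

\end{document}
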